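\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Corollary C}
\newtheorem*{thmd}{Corollary D}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Geometric spectral theory without compactness]{Geometric Spectral Theory without Compactness:\\ the Critical Dimension is One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint spectrum of a tuple $\bA=(A_1,\dots,A_n)$ of operators is the set $\sigma(\bA)$ of all $z\in\C^n$ for which $I+z_1A_1+\cdots+z_nA_n$ is not invertible. Compact self-adjoint operators are known to commute when $\sigma(\bA)$ is a locally finite union of hyperplanes. We determine how large the family of hyperplanes may be when compactness is dropped and continuous spectrum is allowed. Bounded self-adjoint operators commute whenever $\sigma(\bA)$ is the union of a family of hyperplanes of packing dimension less than $1/2$, in particular of any countable family. This is false for families of packing dimension $1/2$. It is also false for families that are as small as one pleases in the sense of Hausdorff measures.
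\end{abstract}

\maketitle

\section{Introduction}

Most notions of joint spectrum presuppose that the operators commute. The projective spectrum of Yang \cite{Y} does not, and so one can hope to read commutativity from it. For a tuple $\bA=(A_1,\dots,A_n)$ of bounded operators on a Hilbert space $H$ we use the affine version
$$\sigma(\bA)=\{z\in\C^n: I+z_1A_1+\cdots+z_nA_n\text{ is not invertible}\}.$$
If the operators commute, then $\sigma(\bA)$ is a union of hyperplanes. The basic question of the subject is when the converse holds.

For Hermitian matrices the converse is the theorem of Motzkin and Taussky \cite{MT} on pairs with property L. Wiegmann \cite{W} extended it to normal matrices, and Kaplansky \cite{Ka} treated compact normal operators with a form of property L. Chagouel, Stessin, and Zhu \cite{CSZ} proved that compact self-adjoint operators commute if and only if $\sigma(\bA)$ is a countable, locally finite union of hyperplanes. Mao, Qiao, and Wang \cite{MQW} extended this to compact normal operators whose nonzero eigenvalues avoid a sector. Stessin and Tchernev \cite{ST} obtained criteria for reducing subspaces from the shape of $\sigma(\bA)$ near an isolated spectral point of one of the operators.

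These results rest on eigenvectors or on isolated spectral points. The case of continuous spectrum is singled out at the end of \cite{CSZ} as being of a different nature. As far as we know, the converse has been open for noncompact operators even when the family of hyperplanes is countable. Our aim is to find how large this family can be.

For $K\subset\R^n$ put
$$\Pi(K)=\bigcup_{a\in K}\{z\in\C^n:1+a_1z_1+\cdots+a_nz_n=0\},$$
where $a=0$ contributes nothing. If the $A_j$ are self-adjoint and $\sigma(\bA)$ is a union of hyperplanes, then $\sigma(\bA)=\Pi(K)$ for some $K\subset\R^n$. Indeed, $0\notin\sigma(\bA)$, and a nonzero coefficient $a_j$ must belong to $\sigma(A_j)$. We write $\dim_P$ for packing dimension and $\cH^1$ for one-dimensional Hausdorff measure. Our main results are the following.

\begin{thma}
Let $\bA$ be a tuple of bounded self-adjoint operators with $\sigma(\bA)=\Pi(K)$. If $\dim_PK<1/2$, or more generally if $\cH^1(K\times K)=0$, then the operators in $\bA$ pairwise commute.
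\end{thma}

By a gauge we mean an increasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. The corresponding Hausdorff measure is denoted by $\cH^\omega$.

\begin{thmb}
There are bounded self-adjoint operators $A$ and $B$ on a separable Hilbert space and a compact set $K\subset\R^2$ such that
$$AB\ne BA,\qquad \sigma(A,B)=\Pi(K),\qquad \dim_PK=1/2.$$
For every gauge $\omega$ there is also such an example with the last condition replaced by $\cH^\omega(K)=0$.
\end{thmb}

Thus the bound in Theorem A is optimal, endpoint included. Moreover, no condition on the Hausdorff dimension of $K$, on its Hausdorff measure for some gauge, or on its logarithmic capacity can take the place of that bound.

Theorem A removes both compactness and local finiteness from the self-adjoint theorem of \cite{CSZ}. In the countable case the real points of the spectrum already suffice.

\begin{thmc}
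For a tuple $\bA$ of bounded self-adjoint operators the following are equivalent.
\begin{enumerate}
\item[(a)] The operators pairwise commute and have countable spectra.
\item[(b)] $\sigma(\bA)$ is a union of countably many hyperplanes.
\item[(c)] $\sigma(\bA)\cap\R^n\subset\Pi(K)$ for some countable compact set $K\subset\R^n$.
\end{enumerate}
\end{thmc}

\begin{thmd}
Let $T$ be a bounded operator such that $\sigma(T,T^*)$ is a union of lines. If $\dim_P\sigma(T)<1/2$, then $T$ is normal. This fails if $\dim_P\sigma(T)=1/2$, and it fails for some $T$ whose spectrum has Hausdorff dimension zero.
\end{thmd}

The number $1/2$ comes from the chords of $K$, the segments joining two of its points. Below dimension $1/2$ they cover a set of zero area. A point on no chord gives a resolvent estimate, and integrating these estimates puts the Riesz projections of $A+\zeta B$ in a Hardy space. At dimension $1/2$ the chords can be so plentiful that analytic functions on different spectral lines become tied to one another. We turn this into a noncommuting pair by means of a functional model.

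\section{The example of the unilateral shift}

We first explain why some restriction on $K$ is needed. Let $S$ be the unilateral shift, and let $A=\re S$ and $B=\im S$. Then $zA+wB$ is the Toeplitz operator with symbol $z\cos\theta+w\sin\theta$. This symbol traces an ellipse, possibly degenerate, and the spectrum of the operator is the ellipse together with its inside. Therefore
$$\sigma(zA+wB)=\{za+wb:a^2+b^2\le1\},$$
and $\sigma(A,B)=\Pi(K)$ with $K$ the closed unit disk. But $AB\ne BA$.

On the other hand, let $K$ be any planar Cantor set, and let $A$ and $B$ be multiplication by the coordinates on $L^2(\mu)$, where $\mu$ is a nonatomic measure with support $K$. Then $\sigma(A,B)=\Pi(K)$, and $A$ and $B$ have no common eigenvector. So Theorem A cannot be proved by splitting off eigenvectors. We will split off pieces of $K$ instead.

\section{The joint spectrum and property L}

Let $\C_+$ be the upper half-plane. For $k=(a,b)\in\R^2$, $K\subset\R^2$, and $\zeta\in\C$ we write
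$$k(\zeta)=a+b\zeta,\qquad K_\zeta=\{k(\zeta):k\in K\},\qquad K_\infty=\{b:(a,b)\in K\}.$$
If $\zeta$ is not real, then $k\mapsto k(\zeta)$ is a linear bijection of $\R^2$ onto $\C$. We say that a self-adjoint pair $(A,B)$ has \emph{property L over} a compact set $K$ if
\begin{equation}\label{L}
\sigma(A+\zeta B)\subset K_\zeta
\end{equation}
for all $\zeta\in\C$. It has the \emph{real property L over} $K$ if \eqref{L} holds for all real $\zeta$. By taking adjoints, one sees that \eqref{L} for $\zeta$ implies \eqref{L} for $\bar\zeta$.

\begin{lem}\label{reduce}
Let $A$ and $B$ be bounded and self-adjoint, and let $K\subset\R^2$.
\begin{enumerate}
\item[(a)] If $0\in K$ and $\sigma(A,B)=\Pi(K)$, then $K_i=\sigma(A+iB)\cup\{0\}$. In particular $K$ is compact. The pair has property L over $K$.
\item[(b)] If $K$ is compact, $0\in K$, and $\sigma(A,B)\cap\R^2\subset\Pi(K)$, then the pair has the real property L over $K$.
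\item[(c)] The real property L over a compact set $K$ implies $\sigma(B)\subset K_\infty$. Property L implies $\sigma(A,B)\subset\Pi(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\ne0$. The point $(-1/u,-\zeta/u)$ is in $\sigma(A,B)$ if and only if $u\in\sigma(A+\zeta B)$, and it is in $\Pi(K)$ if and only if $u\in K_\zeta$. This gives (a) and (b). Under the real property L we have $\sigma(B+sA)\subset\{b+sa:(a,b)\in K\}$ for real $s\ne0$. The spectrum of a self-adjoint operator varies continuously, so $\sigma(B)\subset K_\infty$. Under property L this handles the points $(z,w)\in\sigma(A,B)$ with $z=0$, and the first observation handles the others.
\end{proof}

The next lemma uses Fekete polynomials in the manner of Halmos \cite{Ha}.

\begin{lem}\label{polar}
If the compact set $K$ has logarithmic capacity zero, in particular if it is countable, then the real property L over $K$ implies property L over $K$.
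\end{lem}

\begin{proof}
Given $\eps>0$, there are $k_1,\dots,k_N\in K$ such that $\prod_j|k-k_j|\le\eps^N$ for all $k\in K$; see \cite[Section 5.5]{R}. The function
$$Q(\zeta)=\prod_{j=1}^N\frac{A+\zeta B-k_j(\zeta)}{\zeta+i}$$
is holomorphic on $\overline{\C}_+\cup\{\infty\}$. Since $|k(t)-k_j(t)|\le|k-k_j|\,|t+i|$ for real $t$, the spectral theorem gives $\|Q(t)\|\le\eps^N$. So $\|Q\|\le\eps^N$ on $\C_+$. If $\zeta\in\C_+$ and $u\in\sigma(A+\zeta B)$, it follows that $\dist(u,K_\zeta)\le\eps|\zeta+i|$. Let $\eps\to0$.
\end{proof}

Let $C(K)$ be the union of all segments $[k,k']$ with $k,k'\in K$. It contains $K$.

\begin{lem}\label{thin}
Let $K\subset\R^2$ be compact with $\cH^1(K\times K)=0$. Then $K$ is totally disconnected, $K_\infty$ has length zero, and $C(K)$ has area zero. Moreover, the map $k\mapsto k(t)$ is injective on $K$ for almost every real $t$.
\end{lem}

\begin{proof}
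The first two statements follow from $\cH^1(K)=0$. The pairs $(k,k')$ in a subset of $K\times K$ of diameter $d\le1$ give segments within distance $d$ of a single segment. These cover an area $O(d)$, so $C(K)$ has area zero. Finally, if $k\ne k'$ and $k(t)=k'(t)$, then $b\ne b'$ and $t=-(a-a')/(b-b')$. This is a locally Lipschitz function of $(k,k')$, so its range is a null set.
\end{proof}

We now come to the resolvent estimate. Fix a unit vector $v$. For $z\in\R^2\setminus K$ put $L_z(\zeta)=A+\zeta B-z(\zeta)$ and
$$R_z(\zeta)=\langle L_z(\zeta)^{-1}v,v\rangle,\qquad
\rho_{z,\eps}(t)=\frac\eps\pi\big\langle(L_z(t)^2+\eps^2)^{-1}v,v\big\rangle,$$
where $\zeta$ is nonreal, $t$ is real, and $\eps>0$. In the language of Krein spaces \cite{La}, the next lemma reflects the fact that the spectrum of the pencil $L_z$ splits into two parts of definite type.

\begin{lem}\label{cauchy}
Suppose $(A,B)$ has property L over $K$, and let $z=(a,b)$ satisfy $z\notin C(K)$ and $b\notin K_\infty$. Then there is a real measure $\mu_z$ with compact support in $\R$ such that
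$$R_z(\zeta)=\int\frac{d\mu_z(t)}{\zeta-t},\qquad \zeta\in\C_+,$$
and $\rho_{z,\eps}(t)\,dt$ converges vaguely to the variation $|\mu_z|$ as $\eps\to0$.
\end{lem}

\begin{proof}
After a translation we may take $z=0$, and we drop it from the notation. The sets
$$D^\pm=\{-a'/b':(a',b')\in K,\ \pm b'>0\}$$
are compact because $0\notin K_\infty$. They are disjoint, because a common point would put $0$ on a chord of $K$. By \eqref{L}, $R$ is holomorphic off $D^+\cup D^-$. It vanishes at infinity because $B$ is invertible.

Choose finitely many disjoint closed disks, centered on $\R$, whose interiors cover $D^+\cup D^-$ and each of which meets only one of the two sets. Outside these disks,
\begin{equation}\label{disks}
R(\zeta)=\sum_\Delta\frac1{2\pi i}\int_{\partial\Delta}\frac{R(s)}{\zeta-s}\,ds.
\end{equation}
Let $\Delta$ be one of the disks that meet $D^+$. The function
$$R^{\pm\eps}(s)=\langle(A+sB\pm i\eps)^{-1}v,v\rangle$$
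can be singular only at the points $s=-a'/b'\mp i\eps/b'$ with $(a',b')\in K$. Hence, for small $\eps>0$, the function $R^{\eps}$ is holomorphic on the closed upper half of $\Delta$, and $R^{-\eps}$ is holomorphic on the closed lower half. Both tend to $R$ uniformly on $\partial\Delta$. For $\phi$ holomorphic near $\Delta$, we move the two semicircles onto the diameter and obtain
$$\frac1{2\pi i}\int_{\partial\Delta}\phi R\,ds
=\lim_{\eps\to0}\frac1{2\pi i}\int_{\Delta\cap\R}\phi\,(R^{-\eps}-R^{\eps})\,dt
=\lim_{\eps\to0}\int_{\Delta\cap\R}\phi\,\rho_\eps\,dt.$$
Taking $\phi=1$ shows that the positive measures $\rho_\eps\,dt$ on $\Delta\cap\R$ have bounded mass. Taking polynomials then shows that they converge weak-star to a positive measure $\mu_\Delta$.

For a disk that meets $D^-$, the roles of $\eps$ and $-\eps$ are exchanged, and the same formula holds with a minus sign. Let $\mu=\sum\pm\mu_\Delta$ with these signs. Taking $\phi(s)=1/(\zeta-s)$ and using \eqref{disks} gives the representation outside the disks, and hence on $\C_+$. Finally, $\rho_\eps\to0$ locally uniformly on $\R\setminus(D^+\cup D^-)$.
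\end{proof}

\section{Thin unions of hyperplanes}

In this section we prove Theorem A and Corollary C. The main step is to show that Riesz projections do not depend on the parameter.

\begin{lem}\label{constant}
Suppose $(A,B)$ has property L over $K$, where $\cH^1(K\times K)=0$. Let $Y$ be an open and closed subset of $K$. For $\zeta\in\C_+$ let $P(\zeta)$ be the Riesz projection of $A+\zeta B$ for the part of its spectrum in $Y_\zeta$. Then $P(\zeta)$ is a constant orthogonal projection $P$ that commutes with $A$ and $B$, and
$$\|(A-a)P\|\le\diam Y,\qquad\|(B-b)P\|\le\diam Y$$
for all $(a,b)\in Y$.
\end{lem}

\begin{proof}
Let $D$ be the set of real $t$ for which $Y_t$ meets $(K\setminus Y)_t$. It is closed, and it has length zero by Lemma \ref{thin}. The Riesz projection $P(\zeta)$ is defined and holomorphic on $\C\setminus D$, and it is orthogonal for $\zeta\in\R\setminus D$. Fix a unit vector $v$ and put $g(\zeta)=\langle P(\zeta)v,v\rangle$.

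Choose a smooth function $\chi$ on $\R^2$, supported in a square $\Omega=[-c,c]^2$, that equals $1$ near $Y$ and $0$ near $K\setminus Y$. For fixed $\zeta\in\C_+$ we may regard $\chi$ as a function of $u=a+b\zeta$. Then
$$\zeta\partial_a-\partial_b=2i(\im\zeta)\,\partial_{\bar u},$$
and the area element of the $u$-plane is $(\im\zeta)\,da\,db$. So the Cauchy--Green formula gives
\begin{equation}\label{green}
g(\zeta)=\frac1{2\pi i}\int_\Omega(\zeta\partial_a\chi-\partial_b\chi)(z)\,R_z(\zeta)\,dz,
\end{equation}
where $dz=da\,db$.

By Lemma \ref{thin}, Lemma \ref{cauchy} applies to almost every $z$. The measures $\mu_z$ depend measurably on $z$ by the Stieltjes inversion formula. If $\nu_t$ is the spectral measure of $A+tB$ in the state $v$, then
$$\rho_{z,\eps}(t)=\frac1\pi\int\frac{\eps\,d\nu_t(u)}{(u-a-tb)^2+\eps^2}.$$
The integral of this over $a\in\R$ is $1$, and its integral over $b\in\R$ is $1/|t|$. Hence
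$$\int_\Omega\rho_{z,\eps}(t)\,dz\le2c\min(1,1/|t|).$$
Testing against nonnegative continuous functions of compact support and using Fatou's lemma, we obtain the inequality of measures
$$\int_\Omega|\mu_z|\,dz\le2c\min(1,1/|t|)\,dt.$$
We may therefore insert Lemma \ref{cauchy} into \eqref{green} and apply Fubini's theorem. The result is
$$g(\zeta)=\zeta\int\frac{\psi_1(t)}{\zeta-t}\,dt+\int\frac{\psi_2(t)}{\zeta-t}\,dt,$$
where $\psi_1$ and $\psi_2$ are bounded by a multiple of $\min(1,1/|t|)$. In particular, they are in $L^2(\R)$.

It follows that $g(\zeta)/(\zeta+i)$ is in $H^2(\C_+)$. Equivalently, the Cayley transform carries $g$ to a function in the Hardy space $H^2$ of the disk. Its boundary values are real almost everywhere, because $D$ is a null set. So $g$ is constant.

Since $v$ was arbitrary, $P(\zeta)$ equals a constant $P$ on $\C_+$, and by continuity also on $\R\setminus D$. Thus $P$ is orthogonal. It commutes with all $A+\zeta B$, hence with $A$ and $B$. For $k\in Y$ and $t\in\R\setminus D$ the spectral theorem gives
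$$\|(A+tB-k(t))P\|\le\sqrt{1+t^2}\,\diam Y.$$
Let $t\to0$ and $t\to\infty$ through $\R\setminus D$.
\end{proof}

\begin{thm}\label{pair}
If a bounded self-adjoint pair $(A,B)$ has property L over a compact set $K$ with $\cH^1(K\times K)=0$, then $AB=BA$.
\end{thm}

\begin{proof}
Let $\delta>0$. As $K$ is totally disconnected, it has a finite partition into open and closed sets $Y_j$ of diameter less than $\delta$. The corresponding projections $P_j$ are mutually orthogonal, commute with $A$ and $B$, and add up to $I$. Choose $(a_j,b_j)\in Y_j$. By Lemma \ref{constant}, $A$ and $B$ are within $\delta$ of the commuting operators $\sum a_jP_j$ and $\sum b_jP_j$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The Hausdorff dimension of $K\times K$ is at most $2\dim_PK$; see \cite[Chapter 8]{M}. So we may assume that $\cH^1(K\times K)=0$. Fix $j<l$ and let
$$K'=\{(a_j,a_l):a\in K\}\cup\{0\}.$$
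Setting the other variables equal to zero shows that $\sigma(A_j,A_l)=\Pi(K')$. Clearly $\cH^1(K'\times K')=0$. Now apply Lemma \ref{reduce}(a) and Theorem \ref{pair}.
\end{proof}

\begin{proof}[Proof of Corollary C]
For commuting operators, Gelfand theory gives $\sigma(\bA)=\Pi(K)$, where $K\subset\sigma(A_1)\times\cdots\times\sigma(A_n)$ is the support of the joint spectral measure. So (a) implies (b) and (c). Under (b) the operators commute by Theorem A. Under (c) they commute by Lemma \ref{reduce}(b), Lemma \ref{polar}, and Theorem \ref{pair}, applied to each pair. In both cases, restriction to the coordinate axes shows that the spectra are countable.
\end{proof}

\section{Analytic functions on a family of lines}

This section contains the construction behind Theorem B. No operators appear in it. We will build a small compact set $K$ such that a polynomial which is bounded on the lines $u=k(\zeta)$, $k\in K$, cannot behave independently on two of them.

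We use the coordinates $(x,y)=(u,\zeta-u)$ in $\C^2$. The line $u=k(\zeta)$, where $k=(a,b)$, is then parametrized by
$$\ell_k(\zeta)=(a,-a)+\zeta e_b,\qquad e_b=(b,1-b).$$
The map $(k,\zeta)\mapsto\ell_k(\zeta)$ is a diffeomorphism of $\R\times(0,1)\times\C_+$ onto $\C_+^2$. For an open interval $\beta\subset(0,1)$ let $\Gamma(\beta)$ be the cone $\{se_b:s>0,\ b\in\beta\}$. Distances in the real $(x,y)$-plane are measured in the maximum norm, and $N(E,r)$ is the open $r$-neighborhood of a set $E$.

We start with two Cantor-like sets that are refined in turn, each on a scale finer than the current scale of the other. The same interlacing underlies Newhouse's gap lemma. Let $r_0,r_1,\dots$ be positive numbers with $r_{m+1}\le r_m/10$, and put
$$\eta_m=\frac1{m+3},\qquad\beta_m=(\eta_m,1-\eta_m),\qquad\gamma_{m+2}=\frac{\eta_{m+1}r_{m+1}}2.$$
Define finite sets by $E_0=E_1=\{0\}$ and
$$E_{m+2}=\{s\in\gamma_{m+2}{\mathbb Z}:\dist(s,E_m)\le9r_m\}.$$
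The Hausdorff distance between $E_m$ and $E_{m+2}$ is at most $9r_m$. So the sets with even index converge to a compact set $E^0$, those with odd index converge to a compact set $E^1$, and $E_m$ is within $10r_m$ of its limit. Let
$$K^0=(E^0\times\{0\})\cup((-E^1)\times\{1\}).$$
The lines $\ell_k$ with $k\in K^0$ are the lines $x=s$ with $s\in E^0$ and the lines $y=s$ with $s\in E^1$.

\begin{lem}\label{size}
If $r_m=10^{-m^2}$, then $\dim_PK^0\le1/2$. Given a gauge $\omega$, the $r_m$ can instead be chosen so that $\cH^\omega(K^0)=0$. In both cases $E^0$ and $E^1$ have length zero.
\end{lem}

\begin{proof}
The limit set of the parity of $m$ is covered by $\#E_m$ intervals of length $20r_m$, and
$$\#E_{m+2}\le40(m+4)\frac{r_m}{r_{m+1}}\,\#E_m.$$
For $r_m=10^{-m^2}$ this gives $\log_{10}\#E_m\le m^2/2+O(m\log m)$. Since $\log r_{m+2}/\log r_m\to1$, both sets have upper box dimension at most $1/2$, and so packing dimension at most $1/2$.

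For the second statement, note that $E_m$ depends only on $r_0,\dots,r_{m-1}$. So we can choose $r_m$ inductively with $\#E_m\cdot(\omega(20r_m)+r_m)\le1/(m+1)$.
\end{proof}

Define open subsets of the real $(x,y)$-plane by
$$Z_m=\begin{cases}N(E_m,5r_m)\times N(E_{m+1},r_{m+1}),&m\text{ even},\\
N(E_{m+1},r_{m+1})\times N(E_m,5r_m),&m\text{ odd},\end{cases}$$
and let $Z_m^j=N(Z_m,jr_{m+1})$ for $j=1,2,3$. Every point of $Z_m^3$ is within $20r_m$ of $E^0\times E^1$. The point of the construction is that $Z_{m+1}$ forms a barrier.

\begin{lem}\label{barrier}
For each $p\in Z_m^3$ there is a closed segment $J\subset Z_{m+1}$, all of whose points are within $r_{m+1}/2$ of $p$, such that every ray $\{p+se_b:s>0\}$ with $b\in\beta_{m+1}$ crosses $J$ at a point other than an endpoint.
\end{lem}

\begin{proof}
By symmetry we may assume that $m$ is even. Write $p=(x,y)$, and let $x'$ be the first point of $\gamma_{m+2}{\mathbb Z}$ greater than $x$. Then
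$$\dist(x',E_m)<5r_m+3r_{m+1}+\gamma_{m+2}<9r_m,$$
so $x'\in E_{m+2}$. Also $\dist(y,E_{m+1})<4r_{m+1}$. Hence the segment $J=\{x'\}\times[y,y+r_{m+1}/2]$ lies in $Z_{m+1}$. The ray reaches the abscissa $x'$ after rising by $(x'-x)(1-b)/b$. This is positive and less than $\gamma_{m+2}/\eta_{m+1}=r_{m+1}/2$.
\end{proof}

We need some facts about a bounded holomorphic function $f$ on a wedge $\Omega+i\Gamma$. Here $\Omega\subset\R^2$ is open and $\Gamma$ is an open convex cone, possibly truncated. As the imaginary part tends to zero, $f$ converges weak-star to a boundary value $\phi\in L^\infty(\Omega)$. If $\Omega$ is connected and $\phi$ vanishes on a nonempty open set, then $f=0$. By Fatou's theorem on complex lines, for each $e\in\Gamma$ we have $f(p+ise)\to\phi(p)$ as $s\to0+$ for almost every $p$. We also use the following two theorems on the analytic wave front set $WF_A$.
\begin{enumerate}
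\item[(H1)] If $(p,\xi)\in WF_A(\phi)$, then $\xi\cdot e\ge0$ for all $e\in\Gamma$ \cite[Theorem 8.4.8]{H}.
\item[(H2)] Let $h$ be a distribution and $\psi$ a real-valued real analytic function. If $\psi|_{\supp h}$ has a local maximum at $p$ and $d\psi(p)\ne0$, then both $(p,d\psi(p))$ and $(p,-d\psi(p))$ belong to $WF_A(h)$ \cite[Theorem 8.5.6]{H}.
\end{enumerate}

The next lemma is a version of the flat tube theorem of Malgrange and Zerner. We include a proof because the constant $1$ matters.

\begin{lem}\label{flat}
Let $\phi(s,s')$ be measurable on $(-r,r)^2$. Suppose that for almost every value of either variable, $\phi$ is in the other variable the boundary function on $(-r,r)$ of a holomorphic function on $\C_+$ bounded by $1$. Then $\phi$ is the boundary value of a holomorphic function bounded by $1$ on
$$\{(s,s')\in\C_+^2:|s|<r,\ |s'|<r\}.$$
\end{lem}

\begin{proof}
The map $s\mapsto\log((r+s)/(r-s))$ takes $(-r,r)$ onto $\R$. It takes $\C_+$ onto the strip $0<\im<\pi$, and the half-disk onto the strip $0<\im<\pi/2$. Apply it in each variable, and convolve the resulting function $\tilde\phi$ on $\R^2$ with a Gaussian probability density of variance $\eps$. We get an entire function $\phi_\eps$ that is bounded wherever the imaginary part is bounded.

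Shifting the contour in one variable shows that $|\phi_\eps|\le1$ when the imaginary part is $(\theta,0)$ or $(0,\theta)$ with $0\le\theta<\pi$. By the three lines theorem, $|\phi_\eps|\le1$ on the tube over the triangle spanned by these segments. Let $f$ be a locally uniform limit of the $\phi_\eps$ on the open tube, along a sequence $\eps\to0$. For a test function $\psi$ and $\vartheta$ in the triangle, the Cauchy--Riemann equations give
$$\Big|\int\big(\phi_\eps(\tau+i\vartheta)-\phi_\eps(\tau)\big)\psi(\tau)\,d\tau\Big|\le C_\psi|\vartheta|.$$
So $f$ has boundary value $\tilde\phi$. The triangle contains $(0,\pi/2)^2$. On a product of strips the boundary value is also the nontangential limit almost everywhere, so it is preserved when we return to the original variables.
\end{proof}

Consider the wedges
$$W_m=\{p+ise_b:p\in Z_m,\ 0<s<r_{m+1}/2,\ b\in\beta_m\}.$$
Let $G\subset\R\times\beta_m$. By an \emph{$m$-system on $G$} we mean a holomorphic function $g$ on $W_m$ together with holomorphic functions $f_k$, $k\in G$, on $\C_+$, all bounded by $1$, such that
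\begin{equation}\label{match}
f_k(\zeta)=g(\ell_k(\zeta))\qquad\text{whenever }\ell_k(\zeta)\in W_m.
\end{equation}
Put
$$\beta_m^-=(\eta_{m+1},\eta_m),\qquad\beta_m^+=(1-\eta_m,1-\eta_{m+1}),$$
and let $U_m$ be the open set of all $k=(a,b)$ such that $b\in\beta_m^-\cup\beta_m^+$ and the real line $\ell_k(\R)$ meets $Z_m^3$. If this line passes through $(x,y)$, then
$$a=x-b(x+y)=-y+(1-b)(x+y).$$
It follows that
\begin{equation}\label{close}
\sup_{k\in U_m}\dist(k,K^0)\to0\qquad(m\to\infty).
\end{equation}

The following lemma is the heart of the construction. Although $W_m$ lies over a much larger set than $W_{m+1}$, the lines in $U_m$ allow us to pass from $W_{m+1}$ back to $W_m$ with no loss in the bound.

\begin{lem}\label{descent}
Let $G\subset\R\times\beta_m$, and let $Q$ be a dense subset of $U_m$. If $(g,(f_k))$ is an $(m+1)$-system on $G\cup Q$, then there is a function $g'$ such that $(g',(f_k)_{k\in G})$ is an $m$-system on $G$.
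\end{lem}

\begin{proof}
We first extend the family $(f_k)_{k\in Q}$ to $U_m$. Let $k\in U_m$. By Lemma \ref{barrier}, the line $\ell_k(\R)$ meets $Z_{m+1}$. So there are a disk $\Delta\subset\C_+$ and a neighborhood $O\subset U_m$ of $k$ such that $\ell_{k'}(\Delta)\subset W_{m+1}$ for all $k'\in O$. As $k'\to k$ through $Q$, the functions $f_{k'}$ converge on $\Delta$ by \eqref{match}. By Vitali's theorem they converge locally uniformly on $\C_+$. Call the limit $f_k$. It is bounded by $1$ and satisfies \eqref{match} for $W_{m+1}$. The same argument shows that $\Phi(k,\zeta)=f_k(\zeta)$ is continuous on $U_m\times\C_+$.

On $O\times\Delta$ we have $\Phi=g(a+b\zeta,\zeta-a-b\zeta)$, and hence $(\zeta\partial_a-\partial_b)\Phi=0$. For a test function $\psi$ on $O$, the integral
$$\int\Phi(k,\zeta)\,(\zeta\partial_a-\partial_b)\psi(k)\,dk$$
is holomorphic in $\zeta\in\C_+$ and vanishes on $\Delta$. So it vanishes identically. In the coordinates $(\zeta,u)$ this says that $\partial_{\bar u}\Phi=0$ in the sense of distributions. Holomorphy along the lines says that $(\partial_{\bar\zeta}+b\,\partial_{\bar u})\Phi=0$. Hence $\Phi$ is a holomorphic function of the point $\ell_k(\zeta)$.

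In particular, we obtain holomorphic functions $f^\pm$, bounded by $1$, on the two wedges $Z_m^3+i\Gamma(\beta_m^\pm)$. They agree with $g$ where these wedges meet $W_{m+1}$. Let $\phi^\pm$ be their boundary values and put $h=\phi^--\phi^+$. On $Z_m^3\cap Z_{m+1}$ both $\phi^\pm$ equal the boundary value of $g$, so $h=0$ there.

We claim that $h=0$ on $Z_m^2$. Fix $b^\pm\in\beta_m^\pm$ and let $e^\pm=e_{b^\pm}$. Suppose $p\in Z_m^2\cap\supp h$, and let $J$ be the segment of Lemma \ref{barrier}. For small $\eps>0$, the rays from $p-\eps(e^-+e^+)$ in the directions $e^\pm$ still cross $J$. Together with a part of $J$ they bound a closed triangle $\Theta\subset Z_m^3$ that has $p$ in its interior. Define
$$\psi(p+se^-+s'e^+)=(s+\eps)(s'+\eps).$$
This function is positive at $p$ and vanishes on the two rays, while $\supp h$ does not meet the third side of $\Theta$. So the maximum of $\psi$ on $\Theta\cap\supp h$ is attained at an interior point $q$ of $\Theta$. The covector $\xi=-d\psi(q)$ satisfies $\xi\cdot e^-<0$ and $\xi\cdot e^+<0$. By (H2), $(q,\xi)\in WF_A(h)$. By (H1), $(q,\xi)$ is in neither $WF_A(\phi^-)$ nor $WF_A(\phi^+)$. This contradiction proves the claim.

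Write $\phi$ for the common boundary value on $Z_m^2$. For $p\in Z_m^1$, the function $\phi(p+se^-+s'e^+)$ satisfies the hypothesis of Lemma \ref{flat} with $r=r_{m+1}/2$. The required extensions in one variable are given by the functions $f_k$ on the lines with directions $e^\pm$. We obtain holomorphic functions bounded by $1$ on convex sets, one for each $p$. They agree on overlaps, since they have the same boundary value. Every $e_b$ with $b\in\beta_m$ is a strict convex combination of $e^-$ and $e^+$. So these functions define a holomorphic function $g'$, bounded by $1$ and with boundary value $\phi$, on
$$\{p+ise_b:p\in Z_m^1,\ 0<s<r_{m+1}/2,\ b\in\beta_m\}\supset W_m.$$

It remains to check \eqref{match} for $g'$. Let $k\in G$ and $\ell_k(t+is)\in W_m$, so that $\ell_k(t)\in Z_m$. By Lemma \ref{barrier} there is $t'>t$ such that $\ell_k(t')\in Z_{m+1}$ and $\ell_k([t,t'])\subset Z_m^1$. Near $\ell_k(t')$ the functions $g$ and $g'$ have the same boundary value, so they coincide on a small wedge with cone $\Gamma(\beta_m)$. Thus $f_k=g'\circ\ell_k$ on a small half-disk centered at $t'$. Both sides are holomorphic on a rectangle $I'\times(0,r_{m+1}/2)$, where $I'$ is an open interval containing $[t,t']$. So they are equal at $t+is$.
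\end{proof}

To state the outcome we pass to the disk. Put
\begin{equation}\label{cayley}
\lambda=\frac{i-\zeta}{i+\zeta},\qquad w=(1+\lambda)u.
\end{equation}
If $k=(a,b)$ and $\kappa=k(i)=a+ib$, then the line $u=k(\zeta)$ becomes $w=\kappa+\lambda\bar\kappa$. For a compact set $K$ let
$$X_K=\{(\lambda,\kappa+\lambda\bar\kappa):|\lambda|=1,\ \kappa\in K_i\}.$$

\begin{prop}\label{part}
There is a compact set $K\subset\R\times[0,1]$ containing $K^0$, such that $K\setminus K^0$ is countable and accumulates only on $K^0$, and there are distinct points $\kappa_1,\kappa_2\in K_i$, such that
\begin{equation}\label{gleason}
|f(0,\kappa_1)-f(0,\kappa_2)|\le\tfrac12\max_{X_K}|f|
\end{equation}
for every polynomial $f(\lambda,w)$.
\end{prop}

\begin{proof}
Let $k_1=(0,1/2)$ and $k_2=(a,1/2)$ with $a>0$. We will find $a$ and finite sets $G_m\subset\R\times\beta_m$, containing $k_1$ and $k_2$, such that
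\begin{equation}\label{star}
|f_{k_1}(i)-f_{k_2}(i)|<\tfrac12\qquad\text{for every $m$-system on $G_m$.}
\end{equation}

The line $\ell_{k_1}$ meets $W_0$. By the Cauchy estimates for $g$, there is a fixed disk in $\C_+$ on which $f_{k_1}-f_{k_2}=O(a)$ as $a\to0$, uniformly over all $0$-systems on $\{k_1,k_2\}$. By Vitali's theorem, \eqref{star} holds for $G_0=\{k_1,k_2\}$ once $a$ is small enough. Fix such an $a$.

Suppose $G_m$ has been found. Let $Q=\{q_1,q_2,\dots\}$ be dense in $U_m$. We claim that $G_{m+1}=G_m\cup\{q_1,\dots,q_N\}$ will do for some $N$. If not, then for each $N$ there is an $(m+1)$-system on this set with $|f_{k_1}(i)-f_{k_2}(i)|\ge1/2$. By Montel's theorem and a diagonal argument, there is an $(m+1)$-system on $G_m\cup Q$ with the same property. Lemma \ref{descent} turns it into an $m$-system on $G_m$, contrary to \eqref{star}.

Let $K=K^0\cup\bigcup_mG_m$ and $\kappa_j=k_j(i)$. By \eqref{close}, $K$ is compact and has the stated form. Let $f$ be a polynomial with $|f|<1$ on $X_K$. Through \eqref{cayley} we regard it as a holomorphic function of $(x,y)$ on $\{\im(x+y)>-1\}$. By the maximum principle in $\lambda$, we have $|f\circ\ell_k|<1$ on $\overline{\C}_+$ for all $k\in K$. In particular, $|f|<1$ on the compact set $E^0\times E^1$, which lies on the real lines of $K^0$. The wedge $W_m$ is within $O(r_m)$ of this set, so $|f|\le1$ on $W_m$ for large $m$. Then $f|_{W_m}$ and the functions $f\circ\ell_k$ form an $m$-system on $G_m$. Since $\zeta=i$ corresponds to $\lambda=0$, \eqref{star} gives \eqref{gleason}.
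\end{proof}

In the terminology of uniform algebras, \eqref{gleason} says that two different lines lie in the same Gleason part.

\section{Noncommuting operators}

We now convert Proposition \ref{part} into a pair of operators. The first step uses the model of Agler and Young \cite{AY} for $\Gamma$-isometries. We derive the part of it that we need.

\begin{lem}\label{model}
Let $K\subset\R^2$ be compact, and suppose \eqref{gleason} holds for two distinct points $\kappa_1,\kappa_2\in K_i$. Then there is a noncommuting self-adjoint pair on a separable Hilbert space that has the real property L over $K$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem there is a complex measure $\nu$ on $X_K$ with $\|\nu\|\le1/2$ and
$$\int f\,d\nu=f(0,\kappa_1)-f(0,\kappa_2)$$
for all polynomials $f$. Let $\mu_1$ be the image of normalized arc length under $\lambda\mapsto(\lambda,\kappa_1+\lambda\bar\kappa_1)$, so that $\int f\,d\mu_1=f(0,\kappa_1)$. Put $\mu=\mu_1+|\nu|$, and let $\cM$ be the closure of the polynomials in $L^2(\mu)$.

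By the Cauchy--Schwarz inequality there are $v_1,v_2\in\cM$ such that $f(0,\kappa_j)=\langle f,v_j\rangle$ and $\|v_1-v_2\|^2\le1/2$. Taking $f=1$ gives $\|v_j\|^2\ge1/\|\mu\|\ge2/3$. So $v_1$ and $v_2$ are not orthogonal.

Let $V$ and $M$ be multiplication by $\lambda$ and by $w$ on $\cM$. Then $V$ is an isometry. Let $H=\cM\ominus V\cM$, and let $T$ be the compression of $M$ to $H$. The vectors $v_j$ belong to $H$ and satisfy $M^*v_j=\bar\kappa_jv_j$. Hence $T^*v_j=\bar\kappa_jv_j$. So $T^*$ has nonorthogonal eigenvectors for distinct eigenvalues, and $T$ is not normal. Thus $A=\re T$ and $B=\im T$ do not commute.

On $X_K$ we have $\bar\lambda w=\bar w$. Therefore $\langle Mf,Vg\rangle=\langle f,Mg\rangle$ for all $f,g\in\cM$. Let $f\in H$. Taking $g\in V\cM$ shows that $Mf\perp V^2\cM$. Taking $g\in H$ shows that the component of $Mf$ in $VH$ is $VT^*f$. Hence
$$Mf=Tf+VT^*f,\qquad f\in H.$$
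So the subspace $\bigoplus_{j\ge0}V^jH$ is invariant under $V$ and $M$. If we identify it with the $H$-valued Hardy space, then $V$ and $M$ become multiplication by $\lambda$ and by $T+\lambda T^*$. Consequently
$$\max_{|\lambda|=1}\|f(\lambda,T+\lambda T^*)\|\le\max_{X_K}|f|$$
for every polynomial $f$.

Let $t$ be real and let $\lambda_0$ correspond to $t$ under \eqref{cayley}. Then $T+\lambda_0T^*=(1+\lambda_0)(A+tB)$. For a polynomial $q$ of one variable take
$$f(\lambda,w)=\Big(\frac{1+\bar\lambda_0\lambda}2\Big)^Nq\Big(\frac w{1+\lambda_0}\Big)$$
and let $N\to\infty$. We obtain $\|q(A+tB)\|\le\max_{K_t}|q|$. By the Weierstrass theorem, $\sigma(A+tB)\subset K_t$.
\end{proof}

The set $K$ may have positive capacity, so Lemma \ref{polar} does not always apply. We use the special position of $K^0$ instead.

\begin{lem}\label{complex}
Let $K$ be as in Proposition \ref{part}, and suppose $E^0$ and $E^1$ have length zero. Then the real property L over $K$ implies property L over $K$.
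\end{lem}

\begin{proof}
By Lemma \ref{reduce}(c), $0\le B\le I$. By a theorem of Fatou \cite[Chapter 6]{Ho}, there are functions $\phi_0$ and $\phi_1$, holomorphic on $\C_+$ and continuous on $\overline{\C}_+\cup\{\infty\}$, such that the zero set of $\phi_j$ is exactly $E^j\cup\{\infty\}$. Put
$$\varphi(\zeta,u)=\phi_0(u)\,\phi_1(\zeta-u).$$

For $\zeta\in\overline{\C}_+$, the operators $A+\zeta B$ and $\zeta-A-\zeta B$ have nonnegative imaginary parts. So their Cayley transforms are contractions. Approximate each $\phi_j$ uniformly by polynomials in the Cayley transform. By von Neumann's inequality, this defines an operator $\Phi(\zeta)=\varphi(\zeta,A+\zeta B)$, and the convergence is in norm and uniform in $\zeta$. Hence $\Phi$ is bounded and continuous on $\overline{\C}_+$ and holomorphic on $\C_+$.

The function $k\mapsto\sup_{t\in\R}|\varphi(t,k(t))|$ is continuous on $K$, because $\varphi(t,k(t))\to0$ uniformly as $|t|\to\infty$. It vanishes on $K^0$. So, given $\eps>0$, it exceeds $\eps$ at only finitely many points $k_1,\dots,k_N$ of $K$. Let
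$$q(\zeta,u)=\prod_{j=1}^N\frac{u-k_j(\zeta)}{\zeta+i}.$$
By the real property L and the spectral theorem, there is a constant $C$ such that
$$\|\Phi(\zeta)^l\,q(\zeta,A+\zeta B)\|\le C\eps^l,\qquad l=1,2,\dots,$$
for all real $\zeta$. By the maximum principle for bounded holomorphic functions, the same is true for $\zeta\in\C_+$.

Now let $\zeta\in\C_+$ and $u\in\sigma(A+\zeta B)$, and suppose $u\notin K_\zeta$. The spectral mapping theorem, applied to the rational approximations, gives $|\varphi(\zeta,u)|^l\,|q(\zeta,u)|\le C\eps^l$. Since $q(\zeta,u)\ne0$, we get $|\varphi(\zeta,u)|\le\eps$. As $\eps$ was arbitrary, $\varphi(\zeta,u)=0$. Thus $u\in E^0$ or $\zeta-u\in E^1$. This means that $u\in(K^0)_\zeta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose the $r_m$ in either of the ways given by Lemma \ref{size}, and let $K$ be the set of Proposition \ref{part}. By Lemmas \ref{model} and \ref{complex} there is a noncommuting self-adjoint pair with property L over $K$. By Lemma \ref{reduce}(c), its joint spectrum is contained in $\Pi(K)$. Let $(A,B)$ be its direct sum with a diagonal pair whose joint eigenvalues are dense in $K$. Then $AB\ne BA$ and $\sigma(A,B)=\Pi(K)$.

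The set $K\setminus K^0$ is countable, so it affects neither packing dimension nor Hausdorff measure. With the first choice of the $r_m$ we get $\dim_PK\le1/2$, and equality follows from Theorem A. With the second choice we get $\cH^\omega(K)=0$.
\end{proof}

Adding zero operators gives examples of any length $n\ge2$. If $\omega(r)=1/\log(1/r)$ for small $r$, then $K$ has Hausdorff dimension zero and logarithmic capacity zero.

\section{A normality test}

\begin{proof}[Proof of Corollary D]
Let $A=\re T$ and $B=\im T$. Since
$$zT+wT^*=(z+w)A+i(z-w)B,$$
the sets $\sigma(T,T^*)$ and $\sigma(A,B)$ differ by an invertible linear map. So one is a union of lines if and only if the other is. In that case $\sigma(A,B)=\Pi(K)$ with $K_i=\sigma(T)\cup\{0\}$, by Lemma \ref{reduce}(a). As $T$ is normal exactly when $AB=BA$, the assertions follow from Theorems A and B.
\end{proof}

In particular, there is a nonnormal operator $T$, with spectrum of Hausdorff dimension zero, such that
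$$\sigma(T+\lambda T^*)=\{\kappa+\lambda\bar\kappa:\kappa\in\sigma(T)\}\qquad\text{for all }\lambda\in\C.$$
No such operator has countable spectrum.

\section{Further remarks}

Stessin and Tchernev \cite{ST} studied the commutator of two Hermitian $N\times N$ matrices whose joint spectrum is within $\eps$ of a family of lines. Under additional hypotheses they obtained a bound of order $\eps^{1/2^N}$. Because Corollary C requires no compactness, it yields a stability statement that does not involve the dimension at all, although it gives no rate.

\begin{prop}
For every countable compact set $K\subset\R^2$ and every $\eps>0$ there is $\delta>0$ with the following property. If $A$ and $B$ are bounded self-adjoint operators on any Hilbert space, and $\sigma(A+tB)$ lies within $\delta\sqrt{1+t^2}$ of $K_t$ for all real $t$, then $\|AB-BA\|<\eps$.
\end{prop}

\begin{proof}
Otherwise there are pairs $(A_j,B_j)$ on spaces $H_j$, with $\delta_j\to0$, whose commutators have norm at least $\eps$. These pairs are uniformly bounded. Their classes in the $C^*$-algebra $\prod B(H_j)/\bigoplus B(H_j)$ do not commute, and they have the real property L over $K$. After a faithful representation, this contradicts Lemma \ref{polar} and Theorem \ref{pair}.
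\end{proof}

Theorems A and B identify the critical dimension, but they do not describe every set $K$ over which property L forces commutativity. Special position can matter. For instance, if $K$ lies on a straight line, then a nontrivial real combination of $A$ and $B$ is a scalar, and the operators commute whatever the dimension of $K$. The two proofs suggest that a complete description should be in terms of the chords of $K$.

Finally, the finite sets $G_m$ in Proposition \ref{part} come from a compactness argument, and the operators come from the Hahn--Banach theorem. It would be interesting to have an example for Theorem B given by explicit matrices.

\end{document}
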